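\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\mmu}[1]{\boldsymbol{\mu}_{#1}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Htnr}{H^3_{\nr}(BG)_{\mathrm{norm}}}
\newcommand{\oD}{{}^1\!D_4}
\newcommand{\iiD}{{}^2\!D_4}
\newcommand{\iiiD}{{}^3\!D_4}
\newcommand{\viD}{{}^6\!D_4}
\newcommand{\oE}{{}^1\!E_6}
\newcommand{\dE}{{}^2\!E_6}
\newcommand{\Gad}{\overline{G}_0}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\chr}{char}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{mainthm}[equation]{Main Theorem}
\newtheorem{app}[equation]{Application}
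\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\para}[1]{\medskip\noindent\refstepcounter{equation}\textbf{\theequation. #1.}}

\begin{document}

\title[Unramified cohomology via subgroups of type $A$]
{Unramified cohomology of exceptional classifying varieties via subgroups of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi determined the degree 3 unramified cohomology of $BG$ for every exceptional simple simply connected group $G$ over every field. We give a shorter proof that is uniform in the type of $G$. Each Rost multiple that has to be ramified is shown to be so by restricting it to a group $SL_1(D)$, and all the required maps $SL_1(D) \to G$ come from one construction on the extended Dynkin diagram.
\end{abstract}

\maketitle

Fix a field $F$ and a simple simply connected algebraic group $G$ over $F$. Choose an embedding $G \subset SL_n$ and put $BG = SL_n/G$. For an extension $K$ of $F$, let $H^i(K)$ be the $i$-th Galois cohomology group of $K$ with coefficients in $\varinjlim \mmu{n}^{\otimes(i-1)}$, where $n$ runs over the integers invertible in $F$. Thus $H^2(K)$ is the part of $\Br K$ prime to the characteristic. The classes in $H^3(F(BG))$ that have zero residue at every discrete valuation trivial on $F$ form the \emph{unramified cohomology} group $H^3_\nr(BG)$. It is the direct sum of $H^3(F)$ and the subgroup $\Htnr$ of classes vanishing at the base point. If this subgroup is nonzero, then $BG$ is not stably rational.

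Merkurjev \cite{M02} computed $\Htnr$ for the classical groups. Garibaldi \cite{Ga} computed it for the \emph{exceptional} groups, meaning those of type $G_2$, $\iiiD$, $\viD$, $F_4$, $E_6$, $E_7$, or $E_8$. This note gives a new proof of his result.

\begin{mainthm}[Garibaldi] \label{MT}
Let $F$ be any field, and let $G$ be an exceptional simple simply connected group over $F$. If $G$ is of type $\iiiD$, some Tits algebra of $G$ is nontrivial, and $\chr F \ne 2$, then $\Htnr = \Z/2$. In all other cases $\Htnr = 0$.
\end{mainthm}

As in \cite{M02} and \cite{Ga}, the problem is to decide which multiples $mr_G$ of the Rost invariant are unramified (see \ref{merk}). The proof in \cite{Ga} treats the types one after another. It uses explicit formulas for the Rost invariants of $G_2$ and $F_4$, the behavior of $r_G$ under twisting, and Merkurjev's theorems on types $\oD$ and $\iiD$. Its hardest step embeds an isotropic trialitarian group in a group of type $\dE$, by an explicit descent on the Albert algebra over a specially built field. We use none of these.

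Instead, we start from the fact that the Rost invariant of $SL_1(D)$ has a residue of order $\exp D$. So $d$ divides $m$ as soon as, over some extension of $F$, there is a map $SL_1(D) \to G$ of Rost multiplier 1 with $\exp D = d$. Over a separable closure, the first $d-1$ vertices of the extended Dynkin diagram give a map $SL_d \to G$. Its conjugates are parametrized by a homogeneous variety, which we twist to a variety $X$ parametrizing maps $SL_1(D) \to G$. Such a map exists tautologically over the function field of $X$. It remains only to check that $D$ keeps its exponent there, and this is a short calculation with fundamental weights (\ref{good} and \ref{D4.lem}).

\begin{rmk}[Earlier work]
A subgroup $SL_1(D)$ is used in \cite{Ga} for the prime 5 in type $E_8$, following Gille \cite{Gi02}. The closest precedent for our method is the work of Garibaldi and Qu\'eguiner-Mathieu \cite{GQ} on the restriction of $r_G$ to the center. They pass to the function field of a variety of parabolic subgroups, control the Brauer kernel by \cite{MT}, and reduce to inner type $A$. Subgroups defined by the extended diagram go back to \cite{BdS}. That diagram is related to residues of the Rost invariant in \cite{Gi00}, through Bruhat--Tits theory, and to Chern--Simons invariants in \cite{BFM}. The facts about ramification in types $\oD$ and $\iiD$ that we prove along the way are due to Merkurjev \cite[\S8]{M02}. The later papers \cite{M16} and \cite{Ba} treat reductive groups, but over algebraically closed fields. We know of no earlier proof of \ref{MT} besides the one in \cite{Ga}.
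\end{rmk}

\section{Terminology} \label{terms}

``Simple'' means absolutely almost simple. We write $F_s$ for a separable closure of $F$, put $\Gamma = \Gal(F_s/F)$, and write $X_s$ for $X \times_F F_s$. A left superscript on a type is the order of the group through which $\Gamma$ acts on the Dynkin diagram. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in \cite{Bou}, and $\alpha_0$ is the negative of the highest root. The weight lattice is $\Lambda$ and the root lattice is $\Lambda_r$.

\para{Tits algebras} \label{tits}
See \cite{Ti} or \cite[\S27]{KMRT}. Let $\lambda$ be a dominant weight fixed by $\Gamma$. Up to isomorphism, there is a unique central simple $F$-algebra $A_\lambda$ admitting a homomorphism $G \to SL_1(A_\lambda)$ that becomes the irreducible representation of highest weight $\lambda$ over $F_s$. The rule $\lambda \mapsto [A_\lambda]$ induces a homomorphism $(\Lambda/\Lambda_r)^\Gamma \to \Br F$. For $G = SL_1(D)$, the exterior square of the standard representation gives the class $2[D]$.

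For an arbitrary dominant weight $\lambda$, the algebra $A_\lambda$ is defined over the fixed field of the stabilizer of $\lambda$. To say that $G$ has a \emph{nontrivial Tits algebra} is to say that some $A_\lambda$ is not split.

\para{The Rost invariant} \label{rost}
Let $\Inv^3(G)$ be the group of natural transformations $H^1(*,G) \to H^3(*)$, on field extensions of $F$, that vanish on the trivial torsor. It is cyclic, with a canonical generator $r_G$ whose formation commutes with scalar extension. Its order is the prime-to-characteristic part $n'_G$ of the Dynkin index $n_G$. For exceptional groups the values are
\[
\begin{array}{c|ccccccc}
\text{type} & G_2 & \iiiD,\ \viD & F_4 & \oE & \dE & E_7 & E_8 \\ \hline
n_G & 2 & 6 \text{ or } 12 & 6 & 6 & 12 & 12 & 60
\end{array}
\]
where in types $\iiiD$ and $\viD$ the value is 12 exactly when some Tits algebra is nontrivial. See \cite[Part 2, \S9 and App.~B]{GMS}.

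A homomorphism $f \colon H \to G$ of simple simply connected groups satisfies $r_G \circ H^1(f) = n_f\, r_H$, where $n_f$ is the \emph{Rost multiplier} \cite[Part 2, \S7 and 9.11]{GMS}. This integer is computed over $F_s$ as $q_G(f \circ \alpha^\vee)$. Here $\alpha$ is a long root of $H$, and $q_G$ is the Weyl-invariant quadratic form on cocharacters of $G$ that takes the value 1 on the coroots of long roots.

\para{Inner type $A$} \label{typeA}
Let $D$ be a central simple $F$-algebra whose degree is invertible in $F$. Then $H^1(K, SL_1(D)) = K^*/\Nrd(D_K^*)$ for every extension $K$ of $F$. The Rost invariant is $x \mapsto c\,(x) \cup [D_K]$, for an integer $c$ prime to the exponent of $D$ \cite[Part 2, 11.5 and p.~138]{GMS}.

\section{$A_{d-1} \subset G$} \label{embed.sec}

Let $G$ be simple and simply connected over $F$. It is the twist of a quasi-split group $G_0$ by a cocycle $z$ with values in the adjoint group $\Gad$. Fix a maximal torus $T$ and a Borel subgroup containing it in $G_0$, both defined over $F$. Then $\Lambda$ is the character group of $T_s$. The group $\Gamma$ permutes the set $\Delta$ of simple roots and fixes $\alpha_0$. The extended Dynkin diagram has vertex set $\Delta \cup \{\alpha_0\}$.

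\para{Chains} \label{chain}
A \emph{chain of degree $d \ge 2$} is a sequence
\[
\gamma_0 = \alpha_0,\ \gamma_1,\ \ldots,\ \gamma_{d-2}
\]
of vertices of the extended diagram that are long roots, are fixed by $\Gamma$, and form, in this order, a subdiagram of type $A_{d-1}$. Let $O$ be the set of vertices outside the chain that are adjacent to it. Let $R$ be the set of all remaining vertices; these are orthogonal to the chain. Put
\[
\Lambda_0 = \sum_i \Z\gamma_i \qquad\text{and}\qquad
P = \Bigl(\, \bigoplus_{\alpha \in \Delta \setminus R} \Z\omega_\alpha \Bigr) \Big/ \Lambda_0 .
\]
The sets $O$ and $R$ are stable under $\Gamma$, so $P$ is a $\Gamma$-module.

The roots lying in $\Lambda_0$ form a closed subsystem of type $A_{d-1}$ with base $\{\gamma_i\}$. Hence the root subgroups $U_{\pm\gamma_i}$ generate a subgroup of $G_0$ of that type (see, e.g., \cite[\S13.1]{MaT}). This subgroup is defined and split over $F$, because $\Gamma$ fixes each $\gamma_i$. Its simply connected cover gives an $F$-homomorphism
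\[
\phi \colon SL_d \to G_0
\]
that takes the simple coroots of $SL_d$ to the $\gamma_i^\vee$. The $\gamma_i$ are long, so $n_\phi = 1$.

\begin{thm} \label{embed}
Suppose that $G$ has a chain of degree $d$, with $d$ invertible in $F$. Let $D$ be a central simple $F$-algebra of degree $d$. Then there is a field extension $E/F$ such that
\begin{enumerate}
\item there is an $E$-homomorphism $SL_1(D)_E \to G_E$ that becomes a conjugate of $\phi$ over $E_s$, and in particular has Rost multiplier $1$; and
\item the kernel of $\Br F \to \Br E$ is a subquotient of $P^\Gamma$.
\end{enumerate}
\end{thm}

The field $E$ will be the function field of a twisted form of $G_0/C$, for the following subgroup $C$.

\para{A subgroup centralizing $\phi$} \label{C}
Let $N \subset T$ be the scheme-theoretic intersection of the kernels of the $\gamma_i$. It contains the center of $G_0$ and the image under $\phi$ of the center of $SL_d$. Its character group is $\Lambda/\Lambda_0$. An element of $\Lambda \cap \Q\Lambda_0$ is a weight of $A_{d-1}$, so the torsion of $\Lambda/\Lambda_0$ is killed by $d$. Therefore $N$ is smooth.

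Let $G_R$ be the semisimple subgroup generated by the $U_{\pm\beta}$ for $\beta \in R$. It is normalized by $T$, so $C := N \cdot G_R$ is a smooth closed $F$-subgroup of $G_0$.

\emph{The group $C$ centralizes $\phi(SL_d)$.} Indeed, $N$ centralizes each $U_{\pm\gamma_i}$ by definition. If $\beta \in R$ and $a$, $b$ are nonzero integers, then $a\beta + b\gamma_i$ is longer than the long root $\gamma_i$, so it is not a root. Hence $U_{\pm\beta}$ commutes with $U_{\pm\gamma_i}$.

\emph{The character group $C^*$ of $C_s$ embeds in $P$ as a $\Gamma$-module.} Indeed, a character of $C_s$ is trivial on $G_R$. It is therefore determined by its restriction $\lambda + \Lambda_0$ to $N$. For $\beta \in R$, the coroot $\beta^\vee$ takes values in $N \cap G_R$, so $\langle \lambda, \beta^\vee \rangle = 0$. This says that $\lambda + \Lambda_0$ lies in $P$.

\begin{proof}[Proof of Theorem \ref{embed}]
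The variety $Y = G_0/C$ is smooth, quasi-projective, and geometrically integral. Since $C$ centralizes $\phi(SL_d)$, the group $G_0 \times SL_d$ acts on $Y$ by
\[
(a,b) \cdot gC = a\,g\,\phi(b)^{-1}C .
\]
The centers of both factors map into $N$, so they act trivially. Thus $\Gad \times PGL_d$ acts on $Y$. Let $w$ be a cocycle with values in $PGL_d$ that twists $M_d(F)$ into $D$. Let $X$ be the twist of $Y$ by $(z,w)$, and put $E = F(X)$.

(1) As $C$ is smooth, every $y \in Y(E_s)$ has the form $gC$ with $g \in G_0(E_s)$. The homomorphism $\phi_y := \Int(g) \circ \phi$ depends only on $y$. For $\sigma \in \Gal(E_s/E)$ and $(a,b) \in (\Gad \times PGL_d)(E_s)$, with $a$ and $b$ viewed as automorphisms, we have
\[
\phi_{\sigma y} = \sigma \circ \phi_y \circ \sigma^{-1}
\qquad\text{and}\qquad
\phi_{(a,b) \cdot y} = a \circ \phi_y \circ b^{-1}.
\]
The generic point of $X$ is an $E$-point of $X$. That is, it is an element $y \in Y(E_s)$ with $(z_\sigma, w_\sigma) \cdot \sigma y = y$ for all $\sigma$. For this $y$, the two formulas give
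\[
(z_\sigma \sigma) \circ \phi_y = \phi_y \circ (w_\sigma \sigma).
\]
So $\phi_y$ respects the twisted Galois actions and descends to a map $SL_1(D)_E \to G_E$.

(2) The group $G_0$ is semisimple and simply connected. Hence $(G_0)_s$ has only constant units and has trivial Picard group \cite{FI}. In particular, $X_s = Y_s$ has only constant units.

A line bundle on $Y_s$ pulls back to the trivial bundle on $(G_0)_s$, and the trivialization is unique up to a constant. The descent datum is a unit on $(G_0 \times C)_s$. It does not depend on the first variable, so the cocycle condition makes it a character of $C_s$. This gives an isomorphism of $\Gamma$-modules $\Pic Y_s \cong C^*$.

The group $(\Gad \times PGL_d)(F_s)$ acts trivially on $\Pic Y_s$. Indeed, it is generated by the points of subgroups isomorphic to $\Ga$ or $\Gm$, and every line bundle on $Y_s \times \Ga$ or $Y_s \times \Gm$ comes from the smooth variety $Y_s$. So twisting does not alter the Galois action, and $\Pic X_s \cong C^* \subset P$ as $\Gamma$-modules.

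Since $X_s$ has only constant units, the Hochschild--Serre spectral sequence gives an exact sequence \cite[6.3]{Sa}
\[
(\Pic X_s)^\Gamma \longrightarrow \Br F \longrightarrow \Br X .
\]
Finally, $\Br X \to \Br E$ is injective because $X$ is smooth and integral \cite[III.2.22]{Mi}. This proves (2).
\end{proof}

\section{Some chains} \label{chains.sec}

We keep the notation of \ref{chain}. Call a chain \emph{good} if $O$ is a single $\Gamma$-orbit, and each vertex of $O$ is joined to $\gamma_{d-2}$ by a simple edge and to no other vertex of the chain. A nonempty initial segment of a good chain is again good.

\begin{lem} \label{good}
For a good chain, $P^\Gamma = 0$.
\end{lem}

\begin{proof}
Put $\lambda_{-1} = \lambda_0 = 0$, put $\lambda_i = \omega_{\gamma_i}$ for $1 \le i \le d-2$, and put $\lambda_{d-1} = \sum_{\alpha \in O} \omega_\alpha$. The expansion $\gamma_i = \sum_{\alpha \in \Delta} \langle \gamma_i, \alpha^\vee \rangle\, \omega_\alpha$ then reads
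\[
\gamma_i = -\lambda_{i-1} + 2\lambda_i - \lambda_{i+1} \qquad (0 \le i \le d-2).
\]
This system is triangular with $-1$ on the diagonal, so $\Lambda_0$ is spanned by $\lambda_1, \ldots, \lambda_{d-1}$. Hence $P = \Z^O / \Z\,(1,\ldots,1)$.

Suppose that $x \in \Z^O$ has $\Gamma$-fixed image in $P$. For $\sigma \in \Gamma$, the vector $\sigma x - x$ is a multiple of $(1,\ldots,1)$ with coordinate sum zero, so $\sigma x = x$. As $\Gamma$ is transitive on $O$, the vector $x$ is a multiple of $(1,\ldots,1)$.
\end{proof}

\begin{eg} \label{table}
The extended diagrams in the plates of \cite{Bou} show that the following chains are good. We write $d_G$ for the degree of the listed chain.
\[
\begin{array}{c|l|l|c|c}
\text{type} & \text{chain} & O & d_G & \operatorname{lcm}(2,\ldots,d_G) \\ \hline
G_2 & \alpha_0 & \alpha_2 & 2 & 2 \\
\iiiD,\ \viD & \alpha_0, \alpha_2 & \alpha_1, \alpha_3, \alpha_4 & 3 & 6 \\
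F_4 & \alpha_0, \alpha_1 & \alpha_2 & 3 & 6 \\
\oE & \alpha_0, \alpha_2 & \alpha_4 & 3 & 6 \\
\dE & \alpha_0, \alpha_2, \alpha_4 & \alpha_3, \alpha_5 & 4 & 12 \\
E_7 & \alpha_0, \alpha_1, \alpha_3 & \alpha_4 & 4 & 12 \\
E_8 & \alpha_0, \alpha_8, \alpha_7, \alpha_6 & \alpha_5 & 5 & 60
\end{array}
\]
Taking initial segments, we see that an exceptional group has a good chain of each degree $2, \ldots, d_G$. By \ref{rost}, the last column equals $n_G$, except when $G$ is of type $\iiiD$ or $\viD$ and has a nontrivial Tits algebra.
\end{eg}

For that exception we need one further chain, which is not good.

\begin{lem} \label{D4.lem}
Let $G$ be of type $\iiD$, numbered so that $\Gamma$ interchanges $\alpha_3$ and $\alpha_4$. For the chain $\alpha_0, \alpha_2, \alpha_1$ of degree $4$, we have $P^\Gamma = \Z/2$. The $8$-dimensional representation with highest weight $\omega_1$ pulls back along $\phi$ to the sum of the exterior square representation of $SL_4$ and a trivial representation of dimension $2$.
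\end{lem}

\begin{proof}
Here $R$ is empty, and
\[
\alpha_0 = -\omega_2, \qquad
\alpha_2 = 2\omega_2 - \omega_1 - \omega_3 - \omega_4, \qquad
\alpha_1 = 2\omega_1 - \omega_2 .
\]
So $P = (\Z/2)\,\omega_1 \oplus \Z\,\omega_3$. The nontrivial automorphism induced by $\Gamma$ fixes $\omega_1$ and sends $\omega_3$ to $\omega_4 = -\omega_1 - \omega_3$. This gives the first claim.

In the usual coordinates the chain is $-e_1-e_2$, $e_2-e_3$, $e_1-e_2$. It spans the subsystem $\{\pm e_i \pm e_j : i < j \le 3\}$. So over $F_s$ the map $\phi$ is the standard inclusion $SL_4 = \mathrm{Spin}_6 \subset \mathrm{Spin}_8$, which gives the second claim.
\end{proof}

\section{A generic algebra} \label{generic.sec}

We now apply Theorem \ref{embed} to an algebra of largest possible exponent.

\begin{app} \label{app}
Let $G$ be simple and simply connected over $F$, and let $d$ be invertible in $F$. Assume one of the following.
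\begin{enumerate}
\item[(a)] $G$ has a good chain of degree $d$.
\item[(b)] $d = 4$, the group $G$ is as in \ref{D4.lem}, and $A := A_{\omega_1}$ is not split.
\end{enumerate}
Then there are an extension $E/F$, a central simple $E$-algebra $D$ of degree and exponent $d$, and a homomorphism $SL_1(D) \to G_E$ of Rost multiplier $1$.
\end{app}

\begin{proof}
Let $x_1, \ldots, x_d, u$ be indeterminates and put $M = F(x_1, \ldots, x_d, u)$. Let $\tau$ be the $F$-automorphism of $M$ that permutes the $x_i$ cyclically and fixes $u$. Let $F'$ be its fixed field, and let $B$ be the cyclic algebra $(M/F', \tau, u)$, which has degree $d$. The degree in $u$ of a norm from $M$ to $F'$ is divisible by $d$. So $u^j$ is a norm only if $d \mid j$, and $B$ has exponent $d$.

The field $F$ is algebraically closed in $F'$, so the Galois action on the Dynkin diagram is the same over $F'$ as over $F$. Apply Theorem \ref{embed} to $G_{F'}$ and $B$, using the chain of \ref{D4.lem} in case (b). We obtain an extension $E/F'$ and a map $SL_1(D) \to G_E$ of multiplier 1, where $D = B_E$. It remains to show that $D$ has exponent $d$. In case (a) this holds because $\Br F' \to \Br E$ is injective, by \ref{good}.

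In case (b), consider the composition $SL_1(D) \to G_E \to SL_1(A_E)$. Over $E_s$ it is the representation described in \ref{D4.lem}. The projection $e$ onto the 6-dimensional summand is the only idempotent of rank 6 that commutes with $SL_4$. It is therefore Galois-invariant, so $e \in A_E$. The resulting map $SL_1(D) \to SL_1(eA_Ee)$ is a form of the exterior square. By \ref{tits},
\[
[A_E] = [eA_Ee] = 2[D].
\]
Thus $2[B] - [A_{F'}]$ lies in the kernel of $\Br F' \to \Br E$. This class is nonzero, because $M$ splits $B$ but, being purely transcendental over $F$, does not split $A$. By \ref{D4.lem} the kernel has order at most 2, so it equals $\{0,\ 2[B] - [A_{F'}]\}$. Since $2[B]$ and $[A_{F'}]$ are both nonzero, $2[B]$ is not in the kernel. Hence $D$ has exponent 4.
\end{proof}

\section{Ramification} \label{ram.sec}

An invariant $a \in \Inv^3(G)$ is called \emph{unramified} if $\partial(a(\xi)) = 0$ for all extensions $E/F$ and all $\xi \in H^1(E((t)), G)$. Here $\partial \colon H^3(E((t))) \to H^2(E)$ is the residue map. The unramified invariants form a subgroup $\Inv^3_\nr(G)$. It is clear from the definition that an unramified invariant remains unramified after scalar extension. We use the following general fact, which does not depend on the type of $G$.

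\begin{thm}[Merkurjev \cite{M02}] \label{merk}
For every simple simply connected group $G$, the groups $\Htnr$ and $\Inv^3_\nr(G)$ are isomorphic.
\end{thm}

Let $D$ be a central simple $E$-algebra of degree invertible in $E$, and let $v$ be the $t$-adic valuation on $E((t))$. By \ref{typeA}, there is an integer $c$ prime to $\exp D$ such that
\begin{equation} \label{residue}
\partial\bigl(r_{SL_1(D)}(x)\bigr) = c\,v(x)\,[D] \qquad \text{for all } x \in E((t))^* .
\end{equation}
Both of the next lemmas come from this formula.

\begin{lem} \label{divides}
Let $G$ and $d$ be as in \ref{app}. If $mr_G$ is unramified, then $d$ divides $m$.
\end{lem}

\begin{proof}
Take $E$, $D$, and $SL_1(D) \to G_E$ from \ref{app}. Let $\xi \in H^1(E((t)), G)$ be the image of the class of $t$. The multiplier is 1, so \eqref{residue} gives $0 = \partial(mr_G(\xi)) = mc\,[D]$. The class $c[D]$ has order $d$.
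\end{proof}

The second lemma is Merkurjev's \cite[8.2]{M02}. We include a proof for completeness and claim no novelty for it.

\begin{lem} \label{inner}
Suppose that $\chr F \ne 2$ and that $G$ is simply connected of type $\oD$. Then $2r_G$ is unramified.
\end{lem}

\begin{proof}
For $i = 1, 3, 4$, put $A_i = A_{\omega_i}$, an algebra of degree 8. The weights $2\omega_i$ and $\omega_1 + \omega_3 + \omega_4$ lie in $\Lambda_r$. By \ref{tits}, we have $2[A_i] = 0$ and $[A_1] + [A_3] + [A_4] = 0$.

In each of the three representations, a coroot acts with weights $1,1,-1,-1,0,0,0,0$. The form $q_{SL_8}$ is half the sum of the squares, so each map $G \to SL_1(A_i)$ has Rost multiplier 2.

Now let $\xi \in H^1(E((t)), G)$ and put $b = \partial(2r_G(\xi))$. By \eqref{residue}, $b$ lies in $\{0, [A_i]_E\}$ for each $i$. If $b$ were nonzero, all three classes $[A_i]_E$ would equal $b$. Their sum would then be $3b = b \ne 0$, a contradiction.
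\end{proof}

\section{Proof of the main theorem}

Let $G$ be exceptional. By \ref{merk} and \ref{rost}, we must determine which multiples of $r_G$ are unramified.

Suppose that $mr_G$ is unramified. By \ref{table} and \ref{divides}, every $d \le d_G$ that is invertible in $F$ divides $m$. So the prime-to-characteristic part of $\operatorname{lcm}(2, \ldots, d_G)$ divides $m$. This number is $n'_G$, and hence $mr_G = 0$, unless
\[
\text{$G$ is of type $\iiiD$ or $\viD$, has a nontrivial Tits algebra, and $\chr F \ne 2$.}
\]
Assume from now on that we are in this case. The number in question is then $n'_G/2$, so $\Inv^3_\nr(G)$ is killed by 2. As $n'_G$ is 12 or 4, the unique element of order 2 in $\Inv^3(G)$ is $6r_G$. It remains to decide whether $6r_G$ is unramified. Let $L$ be the cubic extension of $F$ fixed by the stabilizer of $\alpha_1$ in $\Gamma$.

\para{Type $\viD$}
The group $G_L$ is of type $\iiD$, with $\alpha_3$ and $\alpha_4$ interchanged. Every nonzero element of $\Lambda/\Lambda_r$ is $\Gamma$-conjugate to the class of $\omega_1$. So if the $L$-algebra $A_{\omega_1}$ were split, every Tits algebra of $G$ would be trivial by \ref{tits}. Therefore $G_L$ satisfies hypothesis (b) of \ref{app}. Since 4 does not divide 6, Lemma \ref{divides} shows that $6r_G$ is ramified over $L$, hence over $F$. Thus $\Inv^3_\nr(G) = 0$.

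\para{Type $\iiiD$}
Let $E$ be an extension of $F$, let $\xi \in H^1(E((t)), G)$, and put $b = \partial(2r_G(\xi))$. Here $L/F$ is Galois, so a compositum $E' = EL$ has degree 1 or 3 over $E$, and $G_{E'}$ is of type $\oD$. Residues commute with restriction from $E((t))$ to $E'((t))$, so $b_{E'} = 0$ by \ref{inner}. Corestriction gives $3b = 0$, that is, $\partial(6r_G(\xi)) = 0$. Thus $6r_G$ is unramified and $\Inv^3_\nr(G) = \Z/2$.

\medskip
Theorem \ref{MT} is proved. \qed

\end{document}
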